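# Optimal assumptions are unions of passed tests: a short proof of Brenguier's correspondence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brenguier showed that the weakest assumptions under which a specification is realisable correspond to strongly winning strategies. For assumptions that the environment can ensure, they correspond to admissible strategies. For assumptions on inputs only, they correspond to remorsefree-admissible strategies. We derive all three statements from one observation about unions of sets. The proof takes about a page, uses no outside result, and applies to arbitrary specifications. We also give a short proof of the accompanying algorithm.

## 1. Introduction

### Previous results

Chatterjee, Henzinger and Jobstmann [4] studied how to compute an assumption on the environment that makes a specification realisable. Berwanger [2] and Faella [7] studied admissible strategies in infinite games, and Faella introduced strongly winning strategies. Damm and Finkbeiner [5] introduced remorsefree strategies. Brenguier credits them with the link between these strategies and the existence of a unique weakest input assumption.

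Brenguier [3] proved the three general correspondences (his Theorems 13, 25 and 46) and derived an algorithm (his Theorem 34). I know of no other proof of the correspondences.

He treats the three cases separately. The central case, that of ensurable assumptions, rests on:

- a reformulation of ensurability through determinacy (Lemma 3);
- two lemmas on the weakest assumptions of a fixed strategy (Lemmas 9 and 18);
- three lemmas that compare the outcomes of two strategies, in order to match dominance with inclusion of assumptions (Lemmas 21, 23 and 24).

### What is new

The theorem is Brenguier's, and the contribution here is its proof. He defines the ensurable assumption $\mathrm{EA}^-(\sigma)$ of a strategy $\sigma$ by deleting bad plays. We show that it is also a union:

$$\mathrm{EA}^-(\sigma)=\bigcup\{\mathrm{Out}(\tau): \tau \text{ is an environment strategy against which } \sigma \text{ wins}\}.$$

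This identity concerns a single controller strategy and takes two short paragraphs to prove. It makes both the ensurability of $\mathrm{EA}^-(\sigma)$ and the match between dominance and inclusion immediate. Determinacy and the three comparison lemmas are no longer needed. The other two cases follow from the same lemma on unions.

Section 3 contains the whole proof of the correspondence. Section 4 gives the algorithm, in which one redirection of transitions replaces the product constructions of [3]. Section 5 settles two points in the wording of [3]. We do not treat the extensions in [3] to scenarios and to generalising a given assumption.

Some ingredients are familiar. Lemma 2 is an elementary Galois-connection argument. The gluing fact (F) below is standard and is used in [7]. The view of an assumption as a set of environment strategies appears in Aminof, De Giacomo, Murano and Rubin [1].

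## 2. The theorem

### Plays and strategies

Let $I$ and $O$ be finite nonempty alphabets of inputs and outputs. The set of *plays* is $P=(IO)^\omega$. A *history* is a finite prefix of a play, of any length. A play *passes through* each of its prefixes.

A controller strategy ($\sigma$ or $\rho$) maps histories of odd length to $O$. An environment strategy ($\tau$) maps histories of even length to $I$. A history or play is *consistent* with a strategy if all moves of that player in it obey the strategy. The consistent plays are the *outcomes* of the strategy, and they form the set $\mathrm{Out}(\cdot)$.

We write $\sigma*\tau$ for the unique common outcome of $\sigma$ and $\tau$. For $u\in I^\omega$, let $P_u$ be the set of plays with input sequence $u$, and let $\sigma*u$ be the unique outcome of $\sigma$ in $P_u$.

Fix any specification $L\subseteq P$. The *losing outcomes* of $\sigma$ form the set
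$$\mathrm{Lose}(\sigma)=\mathrm{Out}(\sigma)\setminus L.$$

### Classes of assumptions

An *assumption* is a set $A\subseteq P$. It is *sufficient for $\sigma$* if $A\cap \mathrm{Lose}(\sigma)=\varnothing$, and *sufficient* if this holds for some $\sigma$. It is *optimal* in a class $\mathcal C$ if it is maximal under inclusion among the sufficient members of $\mathcal C$.

- $A$ is an *input assumption* if it is a union of sets $P_u$.
- $A$ is *ensurable* if every prefix of a play in $A$ is consistent with some $\tau$ such that $\mathrm{Out}(\tau)\subseteq A$. It is equivalent to require this only for prefixes of even length, as in [3].

### Classes of strategies

A controller strategy $\sigma$ is:

- *strongly winning* if, for every history $h$, whenever some $\rho$ consistent with $h$ has no losing outcome through $h$, then $\sigma$ has no losing outcome through $h$;
- *admissible*, or non-dominated, if there is no $\rho$ with $\{\tau:\sigma*\tau\in L\}\subsetneq\{\tau:\rho*\tau\in L\}$;
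- *remorsefree-admissible* if there is no $\rho$ with $\{u:\sigma*u\in L\}\subsetneq\{u:\rho*u\in L\}$.

### The assumptions of a strategy

A play is *doomed* for $\sigma$ if it has a prefix $h$, consistent with $\sigma$, such that every outcome of $\sigma$ through $h$ is losing. Following [3], put

$$
\begin{aligned}
\mathrm{EA}(\sigma)&=P\setminus \mathrm{Lose}(\sigma),\\
\mathrm{EA}^-(\sigma)&=\{w\in \mathrm{EA}(\sigma): w\text{ is not doomed for }\sigma\},\\
\mathrm{IA}(\sigma)&=\textstyle\bigcup\{P_u:\sigma*u\in L\}.
\end{aligned}
$$

**Theorem 1.** *Let $L\subseteq P$ be arbitrary. In each row of the table, $F(\sigma)$ is optimal in $\mathcal C$ if and only if $\sigma$ has the stated property. Moreover, every optimal member of $\mathcal C$ equals $F(\sigma)$ for such a strategy $\sigma$.*

| Class $\mathcal C$ | $F(\sigma)$ | Property of $\sigma$ |
|---|---|---|
| input assumptions | $\mathrm{IA}(\sigma)$ | remorsefree-admissible |
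| ensurable assumptions | $\mathrm{EA}^-(\sigma)$ | admissible |
| all assumptions | $\mathrm{EA}(\sigma)$ | strongly winning |

## 3. Proof of Theorem 1

Fix a family of subsets of $P$, called *tests*. Say that $\sigma$ *passes* a test if that test is sufficient for $\sigma$. Call $\sigma$ *maximal* if no strategy passes a strict superset of the tests that $\sigma$ passes.

Let $U(\sigma)$ be the union of the tests that $\sigma$ passes. It is disjoint from $\mathrm{Lose}(\sigma)$, so it is sufficient for $\sigma$.

**Lemma 2.** *Let $\mathcal C$ be a class of assumptions such that, for every $\sigma$,*

$$U(\sigma)\text{ is the largest member of }\mathcal C\text{ that is sufficient for }\sigma. \tag{1}$$

*Then every optimal member of $\mathcal C$ has the form $U(\sigma)$, and $U(\sigma)$ is optimal if and only if $\sigma$ is maximal.*

*Proof.* By (1), the optimal members of $\mathcal C$ are exactly the inclusion-maximal sets among the $U(\sigma)$. A strategy $\rho$ passes a test $T$ if and only if $T\subseteq U(\rho)$. Hence $U(\sigma)\subseteq U(\rho)$ if and only if $\rho$ passes every test that $\sigma$ passes. ∎

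Condition (1) is automatic when $\mathcal C$ is the class of all unions of tests. We now choose the tests for each row.

### Input assumptions: the tests are the sets $P_u$

The unions of tests are the input assumptions, and $\sigma$ passes $P_u$ exactly when $\sigma*u\in L$. So $U=\mathrm{IA}$, and maximal means remorsefree-admissible. Lemma 2 gives the first row.

### Ensurable assumptions: the tests are the sets $\mathrm{Out}(\tau)$

We use one fact about plays.

> **(F)** If two plays are equal or first differ at an output, then some environment strategy has both as outcomes.

Indeed, the two plays have the same next letter after each common prefix of even length, so $\tau$ can be defined to follow both.

The strategy $\sigma$ passes $\mathrm{Out}(\tau)$ exactly when $\sigma*\tau\in L$, so maximal means admissible. Every union of tests, in particular $U(\sigma)$, is ensurable by definition. We claim that every ensurable $A$ that is sufficient for $\sigma$ satisfies

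$$A\subseteq \mathrm{EA}^-(\sigma)\subseteq U(\sigma). \tag{2}$$

This gives (1). Taking $A=U(\sigma)$ also gives $U=\mathrm{EA}^-$, so Lemma 2 then yields the second row.

*First inclusion.* Let $w\in A$. By sufficiency, $w\in\mathrm{EA}(\sigma)$. Let $h$ be a prefix of $w$ consistent with $\sigma$, and choose $\tau$ consistent with $h$ such that $\mathrm{Out}(\tau)\subseteq A$. The play $\sigma*\tau$ passes through $h$ and lies in $A$, so it is not losing. Thus $w$ is not doomed.

*Second inclusion.* Let $w\in\mathrm{EA}^-(\sigma)$. We find $v\in \mathrm{Out}(\sigma)\cap L$ that equals $w$ or first differs from it at an output. If $w\in\mathrm{Out}(\sigma)$, take $v=w$. Otherwise let $h$ be the longest prefix of $w$ consistent with $\sigma$, so the next letter of $w$ is an output other than $\sigma(h)$. Since $w$ is not doomed, we can take $v\in\mathrm{Out}(\sigma)\cap L$ through $h$. In either case, (F) gives $\tau$ with $v,w\in\mathrm{Out}(\tau)$. Then $\sigma*\tau=v\in L$, so $w\in \mathrm{Out}(\tau)\subseteq U(\sigma)$.

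### All assumptions: the tests are the singletons

Every assumption is a union of tests, and $U=\mathrm{EA}$. A strategy $\sigma$ fails to be maximal exactly when some strategy has a strictly smaller set of losing outcomes. We check that this happens exactly when $\sigma$ is not strongly winning.

Suppose that $h$ and $\rho$ witness that $\sigma$ is not strongly winning. Follow $\rho$ at $h$ and its extensions, and follow $\sigma$ elsewhere. This creates no new losing outcome. It removes the losing outcomes through $h$, and there was at least one.

Conversely, suppose $\mathrm{Lose}(\rho)\subsetneq\mathrm{Lose}(\sigma)$, and take $w$ in the difference. Then $w\notin L$, so $w\notin\mathrm{Out}(\rho)$. The longest prefix $h$ of $w$ consistent with $\rho$ satisfies $\rho(h)\ne\sigma(h)$. No outcome of $\rho$ through $h$ is an outcome of $\sigma$, so by the inclusion none of them is losing. But $\sigma$ has the losing outcome $w$ through $h$, so it is not strongly winning.

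Lemma 2 gives the third row, and Theorem 1 is proved. ∎

## 4. Computing an optimal ensurable assumption

Let $L$ be given by a deterministic parity automaton. At linear cost, we may assume that input states and output states alternate, starting with an input state, and that each state has a transition for every letter of its kind.

The automaton is then a parity game. The controller has one memoryless strategy $f$ that wins from every state of its winning region $W$, and plays from $W$ that follow $f$ stay in $W$. Both $W$ and $f$ can be computed in exponential time [6, 10].

**Theorem 3** (cf. [3, Theorem 34]). *Given such an automaton with $n$ states, together with $W$ and $f$, one can compute in polynomial time a deterministic parity automaton with $n+2$ states that recognises an optimal ensurable assumption. The total time is therefore exponential, and it is polynomial with an oracle for parity games.*

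The first two steps of the proof follow Faella's construction of an admissible strategy [7]. We include them for completeness.

*Proof.* **The strategy.** Call a state *live* if an accepting path starts there. At the output states in $W$, temporarily delete the transitions not chosen by $f$. Every live state still has an accepting path: follow an old one until it enters $W$, if it ever does, and then follow $f$.

We select one remaining transition at each live state, input states included. While some live state has no selection, find a simple accepting lasso from it, using the usual polynomial-time emptiness test. Select the transitions of the lasso in order, stopping on reaching a state that already has a selection. By induction, the selected transitions form an accepting path from every state treated.

Let $\sigma$ play the selected output at each live output state, and a fixed output at the other output states. It has two properties.

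- (a) If a history $h$ is consistent with $\sigma$ and leads to a live state, then $\sigma$ has an outcome in $L$ through $h$. To obtain it, follow the selected transitions.
- (b) $\sigma$ is strongly winning. Indeed, a history from which some strategy wins leads into $W$, where $\sigma$ agrees with $f$.

**Admissibility.** Suppose $\rho*\tau\in L$ and $\sigma*\tau\notin L$. The longest common prefix $h$ of these plays has odd length, and $\sigma(h)\neq\rho(h)$. By (a), $\sigma$ has an outcome in $L$ through $h$. By (b), $\rho$ has a losing outcome through $h$. By (F), both are outcomes of a single $\tau'$. So $\sigma*\tau'\in L$ and $\rho*\tau'\notin L$. Hence $\sigma$ is admissible, and $\mathrm{EA}^-(\sigma)$ is an optimal ensurable assumption by Theorem 1.

**The automaton.** In the original automaton, redirect every unselected transition that leaves a live output state to a new accepting sink. The sink has two states, to preserve alternation.

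On outcomes of $\sigma$, both the new automaton and $\mathrm{EA}^-(\sigma)$ agree with $L$. Any other play $w$ lies in $\mathrm{EA}(\sigma)$. Let $h$ be its longest prefix consistent with $\sigma$.

- If $h$ leads to a live state, then $w$ is accepted, and by (a) it is not doomed.
- Otherwise $w$ is doomed. Its run is the same as in the original automaton, so it is rejected.

Thus the new automaton recognises $\mathrm{EA}^-(\sigma)$. ∎

## 5. Two points in the original wording

Nothing in this section is used above. It shows that Theorem 1 loses nothing against the statements in [3].

### 5.1 Regularity of assumptions

In [3], assumptions are introduced as $\omega$-regular languages, but the theorems use $F(\sigma)$ for arbitrary $\sigma$. These sets need not be regular. For example, if $L=\varnothing$ and $|O|\ge2$, every strategy is strongly winning and there are uncountably many sets $\mathrm{EA}(\sigma)$. We therefore allowed arbitrary assumptions. Restricting to regular ones creates no new optima, so Theorem 1 covers that reading too.

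**Proposition 4.** *Let $L$ be $\omega$-regular and let $\mathcal C$ be one of the three classes. If $A$ is optimal among the $\omega$-regular members of $\mathcal C$, then it is optimal in $\mathcal C$.*

*Proof.* We use two classical facts [8, 9]. First, $\omega$-regular languages are definable in monadic second-order logic (MSO). Second, if an MSO sentence holds for some labelling of the full $k$-ary tree by a finite alphabet, then it holds for a labelling computed by a finite automaton (Rabin's basis theorem).

If $A$ is not optimal in $\mathcal C$, then by (1) some $\sigma$ satisfies $A\subsetneq F(\sigma)$. This is an MSO property of $\sigma$:

- For $\mathrm{EA}$ and $\mathrm{EA}^-$, view $\sigma$ as a labelling of the histories in the tree $(I\cup O)^*$, view plays as branches, and transcribe the definitions.
- For $\mathrm{IA}$, view $\sigma$ as a labelling of the tree $I^*$ by its responses. The property compares the MSO-definable sets of branches $\{u:P_u\subseteq A\}$ and $\{u:\sigma*u\in L\}$.

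So some finite-memory $\sigma$ satisfies $A\subsetneq F(\sigma)$. For this strategy, $\mathrm{Out}(\sigma)$ is $\omega$-regular, and hence so is $F(\sigma)$ by the usual closure properties. Since $F(\sigma)$ is a sufficient member of $\mathcal C$, this contradicts the choice of $A$. ∎

### 5.2 Prefixes of odd length

The prose definition of "doomed" in [3] allows a prefix of any length, and this is the definition we used. The formula following it in [3] allows only even lengths. With that restriction the theorem would be false.

To see this, let $I=\{a,b\}$ and $O=\{x,y\}$, and let $L$ consist of the plays that begin with $a$ or with $bya$. The admissible strategies are those with $\sigma(b)=y$. Take one with $\sigma(byb)=x$. The even-length version of $\mathrm{EA}^-(\sigma)$ is the set of plays that do not begin with $bybx$. It contains plays through $byby$, yet every $\tau$ consistent with $byby$ also has an outcome through $bybx$. So this set is not ensurable.

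Finally, the proofs in [3] replace "ensurable" by *not output-restrictive*. This means that every controller strategy consistent with a prefix $h$ of a play in $A$ has an outcome in $A$ through $h$. Read again for prefixes of any length, this is exactly the consequence of ensurability that we derived and used for the first inclusion of (2). The same proof therefore gives the second row of Theorem 1 for that class, with the same optimal assumptions.
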